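\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zh}{\mathbb Z[\tfrac12]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Soluble products of finitely many minimax groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A soluble product of two minimax subgroups is known to be minimax. We prove that this fails for four subgroups, even for finitely generated torsion-free groups of derived length three. We then prove that every countable soluble group embeds in a finitely generated soluble group which is a product of $53$ minimax subgroups. All these groups are products of finitely many copies of $\Z$ and $\Zh$. Thus a question of Pyber and Segal on products of cyclic subgroups has a negative answer once locally cyclic factors are allowed. The case of cyclic factors remains open.
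\end{abstract}

\maketitle

\section{Introduction}

This note concerns soluble groups of the form $G=H_1H_2\cdots H_k$, where the $H_i$ are minimax subgroups which need not permute with one another. A soluble group is \emph{minimax} if it has a finite subnormal series with cyclic or quasicyclic factors. A group has \emph{finite rank} if, for some $r$, each of its finitely generated subgroups can be generated by $r$ elements. Soluble minimax groups have finite rank, and for finitely generated soluble groups the two conditions are equivalent \cite[Chapter 5]{LRbook}.

For two factors the situation is well understood. Lennox and Roseblade \cite{LR} and Zaitsev \cite{Za} proved that a soluble product of two polycyclic subgroups is polycyclic. The corresponding theorem for minimax subgroups is due to Wilson \cite{Wi} and, independently, to Sysak; see \cite{AFG}.

For more factors, most attention has gone to \emph{boundedly generated} groups, that is, to products of finitely many cyclic subgroups. Kropholler \cite{Kr} showed that finitely generated soluble minimax groups are boundedly generated. Pyber and Segal proved the converse for residually finite soluble groups and asked whether residual finiteness is needed.

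\begin{question}\cite[Section 1]{PS}\label{qPS}
Does every boundedly generated soluble group have finite rank?
\end{question}

Their theorem uses bounded generation only through an estimate for the orders of finite quotients, and this estimate holds for any product of finitely many subgroups of finite rank (see Proposition \ref{RF}). So their theorem and the theorem of Wilson and Sysak each answer a special case of the following wider question.

\begin{question}\label{qmain}
Suppose that a finitely generated soluble group is a product of finitely many minimax subgroups. Must it have finite rank?
\end{question}

We answer Question \ref{qmain} in the negative.

\medskip\noindent{\bf Theorem \ref{four}.} {\sl There is a finitely generated torsion-free soluble group of derived length three and infinite Hirsch length which is a product of four minimax subgroups. It is also a product of seven subgroups, each isomorphic to $\Z$ or $\Zh$.}

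\medskip
With more factors, but still an absolutely bounded number, such a factorization places no restriction on the subgroups beyond solubility and countability.

\medskip\noindent{\bf Theorem \ref{embed}.} {\sl Every countable soluble group of derived length $\ell$ embeds in a finitely generated soluble group of derived length at most $\ell+6$ which is a product of $53$ minimax subgroups. This group is also a product of $134$ subgroups, each isomorphic to $\Z$ or $\Zh$.}

\medskip
We do not settle Question \ref{qPS} itself, and we check in Proposition \ref{notBG} that the group of Theorem \ref{four} is not boundedly generated. What the examples show is that a positive answer would have to distinguish $\Z$ from $\Zh$.

Both constructions begin with a split extension $G=N\rtimes Q$, where $Q$ is minimax and $N$ is a restricted direct product indexed by $\Z$. We conjugate a subgroup $A\cong\Zh$ of $Q$ by an element $u$ of the unrestricted product. Each element of $A$ moves only finitely many coordinates of $u$, so $uAu^{-1}$ lies in $G$ although $u$ does not. As $A$ is not finitely generated, this single subgroup can carry information about every element of $N$.

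The device of storing countably many elements in one function, and recovering them by commutators, goes back to B.~H.~Neumann and H.~Neumann \cite{NN}. In their construction the function is one of the generators of the group, whereas here it is kept outside. The calculations of Section \ref{commutators} are versions of familiar ones for wreath products and for elements with disjoint supports; compare \cite{BIP}.

\section{Modules over minimax groups}\label{modules}

We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$. Throughout,
$$A=\{a(r): r\in\Zh\}\quad\text{and}\quad B=\{b(r): r\in\Zh\}$$
are multiplicatively written copies of the additive group $\Zh$, and
$$Q_0=(A\times B)\rtimes\langle t\rangle,\qquad {}^ta(r)=a(r/2),\qquad {}^tb(r)=b(2r).$$
This is a torsion-free metabelian minimax group, generated by $a(1)$, $b(1)$ and $t$. Put $Q_1=Q_0\times\langle z\rangle$, where $z$ has infinite order.

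Let $K$ be the ring obtained by adjoining all roots of unity of $2$-power order either to $\Zh$ or to $\F_p$, with $p$ an odd prime. Choose $\zeta_k\in K$ with $\zeta_1=-1$ and $\zeta_{k+1}^2=\zeta_k$. Let $\chi:\Zh\to K^\times$ be the homomorphism with $\chi(2^{-k})=\zeta_k$.

\begin{lemma}\label{unit}
The element $1-\chi(r)$ is zero if $r\in\Z$, and is a unit of $K$ otherwise.
\end{lemma}

\begin{proof}
The first claim is clear. If $r\notin\Z$, then $\chi(r)^{m}=-1$ for some $m\geq 1$. Hence $1-\chi(r)$ divides $1-\chi(r)^m=2$, which is a unit.
\end{proof}

Let $\widehat M$ be the additive group of all sequences $x=(x_n)_{n\in\Z}$ in $K$, and let $M$ be the subgroup of sequences of finite support. The formulas
$$(a(r)x)_n=\chi(2^nr)x_n,\qquad (b(r)x)_n=\chi(2^{-n}r)x_n,$$
$$(tx)_n=x_{n-1},\qquad (zx)_n=2x_n$$
make $\widehat M$ a $\Z Q_1$-module. The elements $2^i\chi(r)$ span $K$ additively. So $M$ is a cyclic submodule, generated by the sequence with $1$ in position $0$ and zeros elsewhere.

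\begin{prop}\label{uv}
There are $u,v\in\widehat M$ with the following properties.
\begin{enumerate}
\item For all $a\in A$ and $b\in B$, the sequences $(1-a)u$ and $(1-b)v$ lie in $M$.
\item Every $x\in M$ can be written, for some $a\in A$, $b\in B$ and $j\in\Z$, as
\begin{equation}\label{eqx}
x=(1-a)u+at^j(1-b)v.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Set $u_n=0$ for $n\leq 0$ and $v_n=0$ for $n\geq0$. Each element of $A$ acts trivially on the $n$th coordinate for all sufficiently large $n$, and each element of $B$ does so for all sufficiently negative $n$. Hence (1) holds however the other coordinates are chosen.

We enumerate the countable set $M$ and treat its elements in turn, specifying finitely many further coordinates of $u$ and $v$ at each step. Let $x$ be the next element. Choose $c\geq1$ such that $[-c,c]$ contains the support of $x$ and the positions of all coordinates specified at earlier steps. Give the value $0$ to the coordinates in $[-c,c]$ not yet specified. At this point $u_n$ is undetermined exactly for $n>c$, and $v_n$ exactly for $n<-c$. Put
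$$j=2c+1,\qquad a=a(2^{-j}),\qquad b=b(2^{-c-1-j}).$$
The $n$th coordinate of equation \eqref{eqx} is
\begin{equation}\label{eqn}
x_n=(1-\alpha_n)u_n+\alpha_n(1-\beta_n)v_{n-j},
\end{equation}
where $\alpha_n=\chi(2^{n-2c-1})$ and $\beta_n=\chi(2^{-n-c-1})$. We apply Lemma \ref{unit} in four ranges.
\begin{itemize}
\item If $n<-c$, then $x_n=u_n=0$ and $\beta_n=1$. So \eqref{eqn} holds whatever the value of $v_{n-j}$.
\item If $-c\leq n\leq c$, then $u_n$ is known and $1-\beta_n$ is a unit. Since $n-j<-c$, we may define $v_{n-j}$ by \eqref{eqn}.
\item If $c<n\leq 2c$, then $v_{n-j}$ is known, because $-c\leq n-j\leq-1$, and $1-\alpha_n$ is a unit. So we may define $u_n$ by \eqref{eqn}.
\item If $n>2c$, then $x_n=v_{n-j}=0$ and $\alpha_n=1$. So \eqref{eqn} holds whatever the value of $u_n$.
\end{itemize}
Thus \eqref{eqx} holds for $x$, independently of all later choices. The numbers $c$ tend to infinity, so the process determines every coordinate of $u$ and $v$.
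\end{proof}

\section{Commutators}\label{commutators}

We now replace $M$ by a group of functions with non-abelian values. Let $H$ be a countable group, let $\Q_2$ be the field of $2$-adic numbers, and put $X=\Z\times\Q_2$. We call $\{n\}\times\Q_2$ the $n$th \emph{sheet} of $X$.

Let $\widehat N$ be the group, under pointwise multiplication, of functions $X\to H$ whose restriction to each sheet is locally constant and compactly supported. Let $N$ be the subgroup of functions which are trivial on all but finitely many sheets. A compact open subset of $\Q_2$ is a finite union of balls, so $N$ is countable.

Put $Q=Q_0\rtimes\langle s\rangle$, where
$${}^sa(r)=a(2r),\qquad {}^sb(r)=b(2r),\qquad {}^st=t.$$
Then $Q=AB\langle t\rangle\langle s\rangle$ is a finitely generated metabelian minimax group. It acts on $X$ by
$$a(r)(n,x)=(n,x+2^nr),\qquad b(r)(n,x)=(n,x+2^{-n}r),$$
$$t(n,x)=(n+1,x),\qquad s(n,x)=(n,2x).$$
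Hence it acts on $\widehat N$ by ${}^qf(\xi)=f(q^{-1}\xi)$, and we define
$$G(H)=N\rtimes Q\ \leq\ \widehat N\rtimes Q.$$
In this section we study the subset
$$S=\{[[y,a],b] : y\in N,\ a\in A,\ b\in B\}$$
of $N$.

\begin{lemma}\label{disjoint}
Every commutator of two elements of $N$ is a commutator of two elements of $S$.
\end{lemma}

\begin{proof}
Let $g,g'\in N$. Choose $c\geq 1$ such that both are supported in the set $C=\{-c,\dots,c\}\times 2^{-c}\Z_2$. Take $m>2c$ and put
$$a=a(2^{-m}),\quad b=b(2^{-2m}),\quad a'=a(2^{-3m}),\quad b'=b(2^{-4m}).$$
For $|n|\leq c$, these elements translate the $n$th sheet by numbers of valuations $n-m$, $-n-2m$, $n-3m$ and $-n-4m$. The four valuations are distinct and smaller than $-c$. Therefore the seven sets
$$C,\quad aC,\quad bC,\quad abC,\quad a'C,\quad b'C,\quad a'b'C$$
are pairwise disjoint. The function
$$\sigma=[[g,a],b]=g\cdot{}^a(g^{-1})\cdot{}^{ab}g\cdot{}^b(g^{-1})$$
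agrees with $g$ on $C$ and is supported in the union of the first four sets. Likewise $\sigma'=[[g',a'],b']$ agrees with $g'$ on $C$ and is supported in the union of $C$ and the last three. The two supports meet only inside $C$, so $[\sigma,\sigma']=[g,g']$.
\end{proof}

\begin{lemma}\label{cycle}
Suppose that every element of $H/H'$ has $2$-power order. Let $D$ be either $A$ or $B$. Then every $f\in N$ has the form $[y,d][g,g']$ with $d\in D$ and $y,g,g'\in N$.
\end{lemma}

\begin{proof}
Choose $k$ such that, on each sheet, $f$ is constant on the cosets of $2^k\Z_2$. We view its restriction to the $n$th sheet as a finitely supported function $f_n$ on the quasicyclic group $\Q_2/2^k\Z_2$. Replacing $k$ by $k+1$ makes each value occur twice as often, and so squares the image in $H/H'$ of the product of the values of $f_n$. We may therefore assume that, for every $n$, this product lies in $H'$.

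There are only finitely many non-trivial $f_n$, and finitely many ways of ordering the support of each. So there are $e,l\geq 1$ such that every $f_n$ is supported on at most $e$ points, and the product of its values in any order is a product of $l$ commutators.

Take $d=a(2^{-m})$ or $d=b(2^{-m})$, according to $D$. If $m$ is large, then on each sheet with $f_n\neq1$ the element $d$ acts as translation by some $\delta\in\Q_2/2^k\Z_2$ of order $h\geq e(l+1)$ such that $\langle\delta\rangle$ contains the support of $f_n$. We define $y,g,g'$ on one such sheet at a time, and make them trivial on the other sheets.

The cycle $\langle\delta\rangle$ contains $l$ consecutive points outside the support of $f_n$. Number its points $x_1,\dots,x_h$ so that $x_{i+1}=x_i-\delta$ and these $l$ points come last. By the choice of $l$ there is a function $\kappa$, supported on the last $l$ points, whose values are commutators and for which $\varphi=f_n\kappa^{-1}$ satisfies
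$$\varphi(x_1)\varphi(x_2)\cdots\varphi(x_h)=1.$$
Put $y(x_i)=\varphi(x_i)\cdots\varphi(x_h)$, and let $y$ be trivial outside $\langle\delta\rangle$. Then $y(x_1)=1$, and hence
$$[y,d](x)=y(x)y(x-\delta)^{-1}=\varphi(x)$$
for all $x$. Finally $\kappa$ is a single commutator $[g,g']$ of finitely supported functions, because each of its values is a commutator.
\end{proof}

\begin{prop}\label{thirteen}
Suppose that every element of $H/H'$ has $2$-power order. Then every element of $N$ is a product of $13$ elements of $S\cup S^{-1}$.
\end{prop}

\begin{proof}
Let $f\in N$. Two applications of Lemma \ref{cycle} give $f=[x,b]\kappa_1$ and $x=[y,a]\kappa_2$, where $\kappa_1$ and $\kappa_2$ are commutators of elements of $N$. Then
$$f={}^{[y,a]}\big(\kappa_2\cdot{}^b(\kappa_2^{-1})\big)\cdot[[y,a],b]\cdot\kappa_1.$$
This is a product of one element of $S$ and three commutators of elements of $N$. By Lemma \ref{disjoint}, each of the three is a product of four elements of $S\cup S^{-1}$.
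\end{proof}

\section{Locally cyclic subgroups}

We keep the notation of Section \ref{commutators}. Our next aim is to obtain all of $S$ from $Q$ and one further copy of $\Zh$.

\begin{lemma}\label{shift}
Let $y\in N$, $a\in A$ and $b\in B$. For all sufficiently large $i$, the element ${}^{t^i}y$ commutes with $a$, and $y$ commutes with ${}^{t^i}b$.
\end{lemma}

\begin{proof}
The function $y$ is supported on finitely many sheets, and on each of them it is invariant under all translations which are $2$-adically small enough. So for each $r$ it commutes with $a(2^ir)$ and $b(2^ir)$ once $i$ is large. These two elements are ${}^{t^{-i}}a(r)$ and ${}^{t^i}b(r)$.
\end{proof}

\begin{prop}\label{twist}
There is a subgroup $P\cong\Zh$ of $G(H)$ such that every element of $S$ has the form $t^{-i}[p,b]t^i$ with $i\in\Z$, $p\in P$ and $b\in B$.
\end{prop}

\begin{proof}
List the elements of $N\times A\times B$ as $(y_k,a_k,b_k)$, $k\geq1$. We choose integers $i_k$ recursively, and write $u_k$, $a_k^*$, $b_k^*$ for the images of $y_k$, $a_k$, $b_k$ under $x\mapsto t^{i_k}xt^{-i_k}$. By Lemma \ref{shift} we can take $i_k$ so large that
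\begin{enumerate}
\item no sheet meets both the support of $u_k$ and that of some $u_l$ with $l<k$;
\item $u_k$ commutes with $a(2^{-k})$ and with $a_1^*,\dots,a_{k-1}^*$;
\item $b_k^*$ commutes with $u_1,\dots,u_{k-1}$.
\end{enumerate}
By (1) the product $u=\prod_ku_k$ is a well-defined element of $\widehat N$. Put $P=uAu^{-1}$.

The groups $A$ and $B$ preserve every sheet, so commutators with their elements can be computed one sheet at a time. In particular $[u,a]=\prod_l[u_l,a]$ for $a\in A$. As $a$ is a power of $a(2^{-l})$ for all large $l$, condition (2) shows that only finitely many factors are non-trivial. Hence $uau^{-1}=[u,a]a$ lies in $G(H)$, and so $P\leq G(H)$.

Now fix $k$ and let $p=ua_k^*u^{-1}$. By (2),
$$[u,a_k^*]=\prod_{l\leq k}[u_l,a_k^*].$$
The element $b_k^*$ commutes with $a_k^*$, and so by (3) it commutes with the factors for which $l<k$. Therefore
$$[p,b_k^*]=[[u,a_k^*],b_k^*]=[[u_k,a_k^*],b_k^*]=t^{i_k}\,[[y_k,a_k],b_k]\,t^{-i_k}.\qedhere$$
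\end{proof}

\begin{cor}\label{product}
Suppose that $H$ is generated by finitely many involutions. Then $G(H)$ is finitely generated, contains a copy of $H$, and satisfies $G(H)=(QP)^{26}Q$.
\end{cor}

\begin{proof}
The functions which are constant on $\{0\}\times\Z_2$ and trivial elsewhere form a copy of $H$. The group $Q$ permutes the sets $\{n\}\times(x+2^k\Z_2)$ transitively, because $\Zh$ is dense in $\Q_2$. So the $Q$-conjugates of this copy of $H$ generate $N$, and $G(H)$ is finitely generated.

Proposition \ref{twist} gives $S\cup S^{-1}\subseteq QPQPQ$. Since $H/H'$ has exponent at most $2$, Proposition \ref{thirteen} now gives $N\subseteq(QP)^{26}Q$. As $G(H)=NQ$, the result follows.
\end{proof}

\section{The main results}

\begin{thm}\label{four}
There is a finitely generated torsion-free soluble group of derived length three and infinite Hirsch length which is a product of four minimax subgroups. It is also a product of seven subgroups, each isomorphic to $\Z$ or $\Zh$.
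\end{thm}

\begin{proof}
In the notation of Section \ref{modules}, let $G_K=M\rtimes Q_1$. This group is finitely generated, since $Q_1$ is finitely generated and $M$ is a cyclic module. We have $Q_1'=A\times B$, and $[M,A]=M$ by Lemma \ref{unit}. Thus $G_K''=M$ and the derived length is three.

Take $u$ and $v$ from Proposition \ref{uv}. Conjugating $A$ by $u$ and $B$ by $v$ inside $\widehat M\rtimes Q_1$ gives the subgroups
$$P_1=\{((1-a)u,a):a\in A\},\qquad P_2=\{((1-b)v,b):b\in B\}.$$
They are isomorphic to $\Zh$, and they lie in $G_K$ by part (1) of the proposition. Moreover
$$((1-a)u,a)\,(0,t^j)\,((1-b)v,b)=\big((1-a)u+at^j(1-b)v,\ at^jb\big).$$
By part (2), the set $P_1\langle t\rangle P_2$ meets every left coset of $Q_1$. Hence
$$G_K=P_1\,\langle t\rangle\,P_2\,Q_1=P_1\,\langle t\rangle\,P_2\,A\,B\,\langle t\rangle\,\langle z\rangle.$$
If $K$ has characteristic $0$, then $M$ is torsion-free of infinite rank, and $G_K$ has all the stated properties.
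\end{proof}

\begin{remark}
If $K$ has odd characteristic $p$, the same factorizations hold and $M$ is an infinite elementary abelian $p$-group. So $G_K$ has infinite rank although its Hirsch length is $4$.
\end{remark}

\begin{thm}\label{embed}
Every countable soluble group of derived length $\ell$ embeds in a finitely generated soluble group of derived length at most $\ell+6$ which is a product of $53$ minimax subgroups. This group is also a product of $134$ subgroups, each isomorphic to $\Z$ or $\Zh$.
\end{thm}

\begin{proof}
By \cite{NN}, a countable soluble group of derived length $\ell$ embeds in a two-generator soluble group $L=\langle h_1,h_2\rangle$ of derived length at most $\ell+2$.

Let $\Delta$ be the infinite dihedral group generated by the reflections $\rho:n\mapsto-n$ and $\rho':n\mapsto1-n$ of $\Z$. In the unrestricted wreath product $L^{\Z}\rtimes\Delta$, define $f_i(n)=h_i^n$ for $i=1,2$. Then ${}^\rho f_i=f_i^{-1}$, so $f_i\rho$ is an involution. Also $f_i\cdot{}^{\rho'}f_i$ is the constant function with value $h_i$. Hence
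$$H=\langle\rho,\rho',f_1\rho,f_2\rho\rangle$$
is generated by four involutions, contains a copy of $L$, and has derived length at most $\ell+4$.

Consider $G(H)=N\rtimes Q$. Its derived length is at most $\ell+6$, since $N$ has the same derived length as $H$ and $Q$ is metabelian. By Corollary \ref{product} it is finitely generated, contains $H$, and is a product of $27$ factors equal to $Q$ and $26$ equal to $P$. Writing $Q=AB\langle t\rangle\langle s\rangle$ turns these into $27\cdot4+26=134$ factors, each isomorphic to $\Z$ or $\Zh$.
\end{proof}

\begin{cor}
There are $2^{\aleph_0}$ isomorphism types of finitely generated soluble groups which are products of $53$ minimax subgroups.
\end{cor}

\begin{proof}
There are $2^{\aleph_0}$ isomorphism types of finitely generated soluble groups \cite{Ha54}, while a countable group has only countably many finitely generated subgroups. Now apply Theorem \ref{embed}.
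\end{proof}

Next we justify the remark made in the introduction about the theorem of Pyber and Segal. It shows that none of our examples is residually finite, and that the derived length in Theorem \ref{four} cannot be lowered.

\begin{prop}\label{RF}
Let $G$ be a finitely generated soluble group which is a product of finitely many subgroups of finite rank. If $G$ is residually finite, and in particular if $G$ is metabelian, then $G$ has finite rank.
\end{prop}

\begin{proof}
Suppose there are $k$ factors, each of rank at most $r$. By \cite[Theorem 5.1]{MS} there is an $\alpha=\alpha(r)$ such that a finite group of rank at most $r$ and exponent dividing $n$ has order at most $n^\alpha$. So every finite quotient of $G$ of exponent dividing $n$ has order at most $n^{k\alpha}$. In other words, $G$ has polynomial index growth. By \cite[Theorem 1.1]{PS}, a finitely generated residually finite soluble group with this property has finite rank. Finitely generated metabelian groups are residually finite by \cite{Ha59}.
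\end{proof}

We end by showing that the factors $\Zh$ cannot be avoided in our first example.

\begin{prop}\label{notBG}
The groups $G_K$ are not boundedly generated.
\end{prop}

\begin{proof}
The group in characteristic $0$ maps onto those in positive characteristic, so we may assume that $K=\F_p(\mu)$, where $\mu$ is the group of roots of unity of $2$-power order.

Let $g=(x,q)\in G_K$. For $m\geq0$ the first component of $g^m$ is $x+qx+\dots+q^{m-1}x$. If $q\in AB\langle z\rangle$, then the $\langle q\rangle$-orbit of $x$ is finite, so this sum takes only finitely many values. Otherwise $q$ shifts the coordinates. Each coordinate of the sum then has at most as many non-zero terms as $x$ has non-zero coordinates, and each term is a coordinate of $x$ multiplied by an element of $\mu\F_p^\times$. The same applies to $g^{-1}$.

Suppose that $G_K$ is a product of finitely many cyclic subgroups. By the previous paragraph there are an integer $c$ and a finite subfield $K_0$ of $K$ such that every element of $K$ is a sum of $c$ elements of $\mu K_0$. We may assume that $\mu\cap K_0=\langle\zeta_e\rangle$ with $e\geq2$. In $K_0$ the element $-1$ is a square and $\zeta_e$ is not, so the polynomial $Y^{2^k}-\zeta_e$ is irreducible over $K_0$ for every $k$. It follows that a transversal to $\mu\cap K_0$ in $\mu$ is linearly independent over $K_0$. The sum of $c+1$ distinct members of this infinite transversal is then not a sum of $c$ elements of $\mu K_0$, a contradiction.
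\end{proof}

\begin{remark}
Besides Question \ref{qPS}, our results leave open whether a soluble product of three minimax subgroups must be minimax.
\end{remark}

\end{document}
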